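\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,linktocpage=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\geh}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\bar{\pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\projten}{\otimes_{\pi}}
\newcommand{\inv}{^{-1}}
\newcommand{\act}{\curvearrowright}

\title[Johnson's theorem for actions and groupoids]{Johnson's theorem for group actions and locally compact groupoids}
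\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson proved that a locally compact group $G$ is amenable exactly when the Banach algebra $L^1(G)$ is amenable. For an action of a discrete group $\Gamma$ on a compact Hausdorff space $X$, Awazu obtained an analogue for the algebra $C(X,\ell^1(\Gamma))$, in which derivations are tested only on a restricted class of bimodules.

We remove the restriction on the bimodules and extend the result to groupoids. Our main result, Theorem~\ref{thm:main}, says that a locally compact groupoid with a Haar system, either Hausdorff or second countable, is topologically amenable if and only if its convolution algebra, completed in the range--fibre $L^1$--norm, is amenable in Johnson's original sense. The algebra then has an approximate diagonal with the optimal bound $1$. This includes all actions of locally compact groups on locally compact Hausdorff spaces.

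For \'etale groupoids we prove the same statement for the $I$--norm and for the reduced $L^p$--operator norms in Theorem~\ref{thm:etale}.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and basic definitions}\label{sec:intro}

\subsection{Notations}

\begin{itemize}
\item Vector spaces are complex, and the word \emph{compact} includes no separation axiom. We write $\otimes$ for the algebraic tensor product and $\projten$ for the completed projective one.

\item The symbol $\geh$ denotes a topological groupoid which is covered by locally compact Hausdorff open sets, and whose unit space $X$ is nonempty and Hausdorff. \emph{We always assume that $\geh$ is Hausdorff or second countable.} The range and source maps are $r$ and $s$, and $\geh^x=r\inv(x)$, $\geh_x=s\inv(x)$.

\item The space $C_c(\geh)$ is the linear span of the spaces $C_c(V)$, where $V\subset\geh$ is open and Hausdorff and functions are extended by zero. For Hausdorff $\geh$ this is the usual meaning.

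\item We fix a left Haar system $(\lambda^x)_{x\in X}$. So $\lambda^x$ is a Radon measure of full support on $\geh^x$, we have $\gamma\lambda^{s(\gamma)}=\lambda^{r(\gamma)}$, and
\[
\bp(f)(x):=\int f\,d\lambda^x
\]
is continuous in $x$ for $f\in C_c(\geh)$.

\item For functions $f,g$ on $\geh$ and $p$ on $X$, we put $p.f=(p\circ r)f$, $f.p=(p\circ s)f$, $\check f(\gamma)=f(\gamma\inv)$, and
\begin{gather*}
(f*g)(\gamma)=\int f(\beta)g(\beta\inv\gamma)\,d\lambda^{r(\gamma)}(\beta),\qquad
D_f(\gamma)=\int|f(\gamma\inv\zeta)-f(\zeta)|\,d\lambda^{r(\gamma)}(\zeta),\\
\|f\|=\sup_{x\in X}\int|f|\,d\lambda^x,\qquad \|f\|_I=\max\{\|f\|,\|\check f\|\}.
\end{gather*}
The supremum norm is $\|\cdot\|_\infty$.
\end{itemize}

We use the following standard facts freely; see \cite{Renault80,Paterson99,Renault15}. The fibres $\geh^x$ are Hausdorff, products of open sets are open, and $\sup_x\lambda^x(E)<\infty$ for every Borel subset $E$ of a compact set. The space $C_c(\geh)$ is an algebra, both $\|\cdot\|$ and $\|\cdot\|_I$ are submultiplicative, $f\mapsto\check f$ reverses products, and
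\begin{equation}\label{eq:basic}
(f.p)*g=f*(p.g),\qquad \bp(f*g)=\bp\bigl(f.\bp(g)\bigr).
\end{equation}

\subsection{Amenable actions and amenable groupoids}

We start from the notion of topological amenability studied in \cite{Renault80,ADR00}.

\begin{definition}\label{def:amenable}
The groupoid $\geh$ is \emph{amenable} if for every compact $C\subset\geh$ and $\eps>0$ there is a nonnegative $m\in C_c(\geh)$ with $\|m\|\le1$ and
\[
\bp(m)(r(\gamma))\ge1-\eps,\qquad D_m(\gamma)\le\eps\qquad\text{for all }\gamma\in C.
\]
\end{definition}

\begin{definition}
The Banach algebra $\cA=\cA(\geh)$ is the completion of $C_c(\geh)$ for $\|\cdot\|$. The completion for $\|\cdot\|_I$ is denoted by $L^I(\geh)$.
\end{definition}

The space $\cA$ is called $\mathcal E$ in \cite{Renault15}. Suppose that a locally compact group $G$ acts on a locally compact Hausdorff space $X$. The transformation groupoid is $X\times G$, with $r(x,g)=x$, $s(x,g)=g\inv.x$, and left Haar measure on each fibre. Definition~\ref{def:amenable} is then the usual amenability of the action, and the algebra is
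\[
\cA(G\act X)=C_0(X,L^1(G)),\qquad (f_1*f_2)(x,g)=\int_G f_1(x,h)f_2(h\inv.x,h\inv g)\,dh.
\]
If $X$ is a point, this is $L^1(G)$. If $G=\Gamma$ is discrete and $X$ is compact, it is Monod's Banach crossed product $C(X,\ell^1(\Gamma))$ \cite{Monod11}.

\subsection{Amenable Banach algebras and the theorems of Johnson and Awazu}

\begin{definition}
Let $A$ be a Banach algebra, and let $\Delta:A\projten A\to A$ be the multiplication map. We write $c\cdot(a\otimes b)\cdot c'=ca\otimes bc'$.
\begin{enumerate}
\item $A$ is \emph{amenable} if all bounded derivations from $A$ into dual Banach $A$--bimodules are inner.
\item An \emph{approximate diagonal} is a net $(d_i)$ in $A\projten A$ with $c\cdot d_i-d_i\cdot c\to0$ and $\Delta(d_i)c\to c$ for each $c\in A$.
\item $A$ is \emph{$1$--amenable} if it has an approximate diagonal with $\|d_i\|\le1$.
\end{enumerate}
\end{definition}

Amenability is equivalent to the existence of a bounded approximate diagonal \cite{Johnson72b}, \cite[Theorem~2.2.5]{Runde20}. Since $\Delta$ is contractive, no bound below $1$ is possible when $A\neq0$.

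\begin{theorem}[Johnson \cite{Johnson72a}]
A locally compact group $G$ is amenable if and only if $L^1(G)$ is amenable.
\end{theorem}

Let a discrete group $\Gamma$ act on a compact Hausdorff space $X$. Monod \cite{Monod11} and Brodzki, Niblo, Nowak and Wright \cite{BNNW12} described amenability of the action by bounded cohomology. Their coefficients are duals of \emph{$\ell^1$--geometric} modules, in which $\sum_k\|p_k.v\|\le\|\sum_kp_k\|_\infty\|v\|$ for nonnegative $p_k\in C(X)$. Awazu calls $\cA(\Gamma\act X)$ \emph{right--$C(X)$--$\ell^1$--amenable} if bounded derivations into $E^*$ are inner for those bimodules $E$ whose right $C(X)$--action is $\ell^1$--geometric.

\begin{theorem}[Awazu {\cite[Section~5]{Awazu25}}]\label{thm:Awazu}
The action $\Gamma\act X$ is amenable if and only if $\cA(\Gamma\act X)$ is right--$C(X)$--$\ell^1$--amenable.
\end{theorem}

The last section of \cite{Awazu25} asks for a characterization by some analogue of a bounded approximate diagonal. It also asks about extensions to topological groups and to groupoids. We answer these questions in Theorem~\ref{thm:main}, which states that
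\[
\geh\text{ is amenable}\iff\cA(\geh)\text{ is amenable}\iff\cA(\geh)\text{ is $1$--amenable}.
\]
Thus neither Johnson's definition nor the notion of an approximate diagonal has to be modified.

Let us mention the other earlier results that are closest to ours. If the discrete group $\Gamma$ is itself amenable, then $\ell^1(\Gamma,C(X))$ is amenable \cite{dJEP17}, and so is $\cA(\Gamma\act X)$, in which it is dense. Phillips proved that the $L^p$ Cuntz algebras are amenable \cite{Phillips13}. For $C^*$--algebras, amenability coincides with nuclearity by the theorems of Connes and Haagerup \cite{Connes78,Haagerup83}. Recently Fu \cite{Fu26} characterized amenable actions of discrete groups on $C^*$--algebras by relative diagonals in the Haagerup tensor square of the $C^*$--crossed product. Both the algebra and the tensor norm there differ from ours.

\subsection{Outline of the proof}

Consider first an action of a discrete group. A function $m$ as in Definition~\ref{def:amenable} suggests the tensor $\sum_g m_g\delta_g\otimes\delta_{g\inv}$, taken relative to $C(X)$. To bound its projective norm we would like to write $m$ as an average of partial bijections. Viewed as a matrix on each orbit, $m$ has row sums at most $1$, but its column sums may be very large.

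We repair this by multiplying on the right by a Markov matrix, which does not damage approximate invariance. If $P$ is a Markov matrix with column sums $c(z)$, and $R(z,w)=P(w,z)/c(z)$, then
\begin{equation}\label{eq:reversal}
PR(x,w)=\sum_z\frac{P(x,z)P(w,z)}{c(z)}
\end{equation}
is symmetric, hence doubly stochastic. (Products with the time reversal are a familiar device for Markov chains; see \cite{Fill91}.) A Borel form of the Birkhoff--von Neumann theorem then supplies the partial bijections.

A general groupoid need not have enough bisections. In Section~\ref{sec:key} we split the unit space according to the size of the atoms of the measures $s_*\lambda^x$. Large atoms are treated by \eqref{eq:reversal}, and the remaining points by the law of large numbers. The overall plan is to find a diagonal for a weaker tensor norm and then to insert an average between the two factors. This plan is modelled on Haagerup's proof in \cite{Haagerup83}, although we use no form of Grothendieck's inequality.

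\section{Banach Algebras Arising from Groupoids}\label{sec:prelim}

This section collects the tools that allow us to work with Borel functions on a second countable groupoid. We shall construct diagonals in the following local form.

\begin{definition}\label{def:local}
Let $S$ be a finite subset of a Banach algebra $A$. An \emph{$(S,\eps)$--diagonal} is an element $M\in(A\projten A)^{**}$ with $\|M\|\le1+\eps$ and
\[
\|c\cdot M-M\cdot c\|\le\eps,\qquad\|\Delta^{**}(M)c-c\|\le\eps\qquad(c\in S).
\]
\end{definition}

Suppose that these exist for all $\eps>0$ and all finite subsets $S$ of a set with dense linear span. A weak* cluster point is then a virtual diagonal of norm at most $1$. The usual passage to an approximate diagonal, by the theorems of Goldstine and Mazur, keeps this bound \cite{Johnson72b}. So $A$ is $1$--amenable. Note also that a contractive homomorphism $\phi$ sends an $(S,\eps)$--diagonal to a $(\phi(S),\eps)$--diagonal.

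\subsection{Approximate identities}

The next two lemmas are standard. We include proofs that cover the non--Hausdorff case.

\begin{lemma}\label{lem:uc}
For $f\in C_c(\geh)$ and $\eps>0$ there is an open set $U=U\inv\supset X$ such that $|f(\beta\inv\gamma)-f(\gamma)|\le\eps$ and $D_f(\beta)\le\eps$ for all $\beta\in U$ and $\gamma\in\geh^{r(\beta)}$.
\end{lemma}

\begin{proof}
We may assume that $f\in C_c(V)$ with $V$ open and Hausdorff. Let $C\subset V$ be its support. Consider the pairs $(\beta,\gamma)\in\geh\times C$ for which either $r(\beta)\ne r(\gamma)$, or $\beta\inv\gamma\in V$ and $|f(\beta\inv\gamma)-f(\gamma)|<\eps$. They form an open set containing $X\times C$, which therefore contains $U\times C$ for some open $U=U\inv\supset X$. The first inequality follows when $\gamma\in C$, and by symmetry when $\beta\inv\gamma\in C$. Otherwise both terms vanish. Finally $D_f(\beta)\le2\eps\sup_x\lambda^x(C)$ on $U$, and we can start from a smaller $\eps$.
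\end{proof}

\begin{lemma}\label{lem:unit}
For a finite set $S\subset C_c(\geh)$ and $\eps>0$ there is $e\in C_c(\geh)$ with $\|e\|\le1$ such that $\|e*f-f\|\le\eps$ and $\|f*e-f\|\le\eps$ for $f\in S$.
\end{lemma}

\begin{proof}
Assume that $S$ is stable under $f\mapsto\check f$ and that its elements vanish outside the compact set $C$. Fix an open set $U_0\supset r(C)$ contained in a compact set. Given $\delta>0$, take $U$ from Lemma~\ref{lem:uc} for $\delta$ and all $f\in S$. Choose a finite sum $g$ of nonnegative functions in spaces $C_c(V)$, $V\subset U\cap U_0$, with $\bp(g)\ge1$ on $r(C)$. After dividing by $\max\{1,\bp(g)\}\circ r$, we have $\|g\|\le1$ and $\bp(g)=1$ on $r(C)$. Put
\[
p=\bp(\check g),\qquad e=g*\bigl((p+\tau)\inv.\check g\bigr)\qquad(\tau>0).
\]
Then $e=\check e\ge0$, and $e$ vanishes outside $U^2\cap U_0U_0\inv$. Since $g(\gamma)>0$ implies $p(s(\gamma))>0$, the function $\bp(e)=\bp(g.\frac{p}{p+\tau})$ increases to $\bp(g)$ as $\tau\downarrow0$. By Dini's theorem, $\bp(e)\ge1-\delta$ on $r(C)$ for small $\tau$. Hence $\|e*f-f\|_\infty\le(2+\|f\|_\infty)\delta$ for $f\in S$. The same bound holds for $f*e-f$, by inversion. All these differences vanish outside a compact set independent of $\delta$, so a small $\delta$ works.
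\end{proof}

\subsection{Second countable quotients}

Approximation by second countable groupoids is due to Austin and Georgescu \cite{AG19}. We prove the version that we need.

\begin{lemma}\label{lem:quotient}
Let $\geh$ be Hausdorff and let $S\subset C_c(\geh)$ be finite. There are an open subgroupoid $\geh_0$, a second countable locally compact Hausdorff groupoid $\geh'$ with a Haar system $\lambda'$, and a proper continuous surjective homomorphism $q:\geh_0\to\geh'$ with the following properties.
\begin{enumerate}
\item $q_*(\lambda^x|_{\geh_0})=\lambda'^{q(x)}$ for $x\in X\cap\geh_0$.
\item Each $f\in S$ is of the form $f'\circ q$, extended by zero, with $f'\in C_c(\geh')$.
\item If $\geh$ is \'etale with counting measures, then so is $\geh'$, and $\{f'\ne0\}$ is a bisection whenever $\{f\ne0\}$ is.
\end{enumerate}
\end{lemma}

By (1), the map $f'\mapsto f'\circ q$ is a homomorphism of convolution algebras which preserves $\|\cdot\|$ and $\|\cdot\|_I$. Moreover $\bp(f'\circ q)=\bp(f')\circ q$ on $X\cap\geh_0$, and $D_{f'\circ q}=D_{f'}\circ q$ on $\geh_0$.

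\begin{proof}
By adjoining countably many functions countably many times, we obtain a nonzero self--adjoint subalgebra $\cD\supset S$ of $C_c(\geh)$, for the \emph{pointwise} operations, which has countable dimension and satisfies the following for $f,g\in\cD$.
\begin{enumerate}
\item[(a)] $\check f\in\cD$, and some element of $\cD$ equals $1$ on $\operatorname{supp}f\cup(\operatorname{supp}f)(\operatorname{supp}g)$.
\item[(b)] $(f|_X).g$ and $\bp(f).g$ belong to $\cD$.
\item[(c)] The function $(\beta,\gamma)\mapsto f(\beta)g(\beta\gamma)$ on composable pairs is a uniform limit of restrictions of elements of $\cD\otimes\cD$.
\end{enumerate}
For (c) we use the Stone--Weierstrass theorem. In the \'etale case we also arrange that $\cD$ is spanned by functions supported in open bisections.

By (a), $\geh_0=\bigcup_{f\in\cD}\{f\ne0\}$ is an open subgroupoid and $\cD\subset C_c(\geh_0)$. Let $\geh'$ be the spectrum of the uniform closure of $\cD$. It is second countable, and evaluation gives a proper continuous surjection $q:\geh_0\to\geh'$. Assertion (2) is clear. Write $\beta\sim\gamma$ if $q(\beta)=q(\gamma)$. By (a), (b) and (c), this relation is compatible with inversion, with $r$ and $s$, and with products of composable pairs.

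Let $x\sim y$ be units. By (b), the measures $q_*(\lambda^x|_{\geh_0})$ and $q_*(\lambda^y|_{\geh_0})$ agree on $\cD$. By (a), every element of $C_c(\geh')$ is a uniform limit of elements of $\cD$ supported in a fixed compact set. So the two measures are equal, and so are their supports $q(\geh_0^x)$ and $q(\geh_0^y)$. Consequently, if $s(\beta)\sim r(\gamma)$, then $\gamma$ is equivalent to an element with range $s(\beta)$.

It follows that the groupoid operations descend to $\geh'$, and that composable tuples lift. The operations are continuous, because $q$ and the induced map on composable pairs are proper surjections, hence quotient maps. For the same reason, formula (1) defines a Haar system.

In the \'etale case, let $f\in\cD$ be such that $\{f\neq0\}$ is a bisection. Then $\{f\ne0\}$ is saturated for $\sim$. Two elements of $\{f'\ne0\}$ with the same range, or the same source, lift to one fibre and hence coincide. So $\geh'$ is covered by open bisections, and $q$ is injective on each $\geh_0^x$. This gives (3).
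\end{proof}

\subsection{Borel functions and the double dual}

\emph{From here to the end of Section~\ref{sec:key}, $\geh$ is second countable.} In particular it is a standard Borel space. Let $\cB$ be the convolution algebra of bounded Borel functions on $\geh$ that vanish outside some compact set. On $\cB$, both $\|\cdot\|$ and $\|\cdot\|_I$ are submultiplicative seminorms. For a finite Borel measure $\mu$ on $X$ we also put
\[
\|f\|_\mu=\int\bp(|f|)\,d\mu,\qquad\text{so that}\quad\|f*g\|_\mu\le\|f\|_\mu\|g\|.
\]
A sequence in $\cB$ \emph{converges boundedly} if it converges pointwise, is uniformly bounded, and vanishes outside one compact set. Convolution is separately continuous for this convergence.

The following description of $\cA^*$ is essentially \cite[Proposition~2.9]{Renault15}. We prove it because the exact constant matters.

\begin{lemma}\label{lem:dual}
Each $\nu\in\cA^*$ has a unique linear extension $\tilde\nu$ from $C_c(\geh)$ to $\cB$ that is continuous for bounded convergence. There is a measure $\mu$ on $X$ of mass at most $1$ with $|\tilde\nu(f)|\le\|\nu\|\,\|f\|_\mu\le\|\nu\|\,\|f\|$ for $f\in\cB$. Each $\nu\in L^I(\geh)^*$ also has a unique such extension, and $|\tilde\nu(f)|\le\|\nu\|\,\|f\|_I$.
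\end{lemma}

\begin{proof}
Uniqueness is the monotone class theorem, applied in each Hausdorff open set.

We first check that $\bp(|f|)$ is upper semicontinuous for $f=\sum_if_i$ with $f_i\in C_c(V_i)$. Fix $x$. Take nonnegative $\chi_j\in C_c(\geh^x\cap V_j)$ whose sum is $1$ on the supports of all $f_i|_{\geh^x}$, and extend $\chi_jf_i|_{\geh^x}$ to $f_{ij}\in C_c(V_i\cap V_j)$. Then
\[
\bp(|f|)\le\sum_i\bp\Bigl(\Bigl|f_i-\sum_jf_{ij}\Bigr|\Bigr)+\sum_j\bp\Bigl(\Bigl|\sum_if_{ij}\Bigr|\Bigr).
\]
The right side is continuous, and equality holds at $x$.

Now let $\|\nu\|=1$, and let $X^+=X\cup\{\infty\}$ be the one--point compactification. Extend $\bp(|f|)$ by $0$ at $\infty$. The functions $p-\operatorname{Re}\nu(f)$, where $f\in C_c(\geh)$ and $p\in C(X^+,\mathbb R)$ with $p\ge\bp(|f|)$, form a convex cone containing no strictly negative function. By the Hahn--Banach theorem, some probability measure $\mu$ on $X^+$ is nonnegative on this cone. Restrict it to $X$. Upper semicontinuity gives $|\nu(f)|\le\|f\|_\mu$. Thus $\nu(f)=\iint f\varphi\,d\lambda^x\,d\mu(x)$ for a Borel function with $|\varphi|\le1$, and this formula defines $\tilde\nu$.

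Finally, by the Hahn--Banach theorem, any $\nu\in L^I(\geh)^*$ has the form $\nu(f)=\nu_1(f)+\nu_2(\check f)$ with $\nu_1,\nu_2\in\cA^*$ and $\|\nu_1\|+\|\nu_2\|=\|\nu\|$.
\end{proof}

Let $A$ be $\cA$ or $L^I(\geh)$. Give $\cB$ the corresponding seminorm, and $\cB\otimes\cB$ the projective seminorm $\|\cdot\|_\pi$. We again write $\Delta(a\otimes b)=a*b$. The formula $\iota(f)(\nu)=\tilde\nu(f)$ defines a contraction $\iota:\cB\to A^{**}$ which is the canonical embedding on $C_c(\geh)$. By uniqueness of the extensions, it is a $C_c(\geh)$--bimodule map.

\begin{lemma}\label{lem:transfer}
There is a contractive $C_c(\geh)$--bimodule map $\kappa:\cB\otimes\cB\to(A\projten A)^{**}$ with $\Delta^{**}\kappa=\iota\Delta$.
\end{lemma}

\begin{proof}
Let $\Phi$ be a bounded bilinear form on $A$. Apply Lemma~\ref{lem:dual} in the second variable and then in the first. We obtain a bilinear form $\tilde\Phi$ on $\cB$, of norm at most $\|\Phi\|$, which depends linearly on $\Phi$. Put $\kappa(a\otimes b)(\Phi)=\tilde\Phi(a,b)$. Let $c\in C_c(\geh)$ and $\nu\in A^*$. By uniqueness at both stages, the forms $\Phi(c*a,b)$, $\Phi(a,b*c)$ and $\nu(a*b)$ extend to $\tilde\Phi(c*a,b)$, $\tilde\Phi(a,b*c)$ and $\tilde\nu(a*b)$. These are the required identities.
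\end{proof}

\begin{lemma}\label{lem:split}
Let $e\in C_c(\geh)$ with $\|e\|\le1$, let $C$ be contained in a compact set, and let $\eps>0$. There are disjoint Borel sets $E_1,\dots,E_J$ covering $C$, and $v_j\in\cB$ with $\|v_j\|\le1$, such that
\begin{equation}\label{eq:split1}
\int|v_j(\gamma\inv\zeta)-e(\zeta)|\,d\lambda^{r(\gamma)}(\zeta)\le\eps\qquad(\gamma\in E_j).
\end{equation}
Consequently, if $Q\in\cB$ vanishes outside $C$ and $\|Q\|\le1$, then
\begin{equation}\label{eq:split2}
\Bigl\|\sum_j(1_{E_j}Q)*v_j-\bp(Q).e\Bigr\|\le\eps.
\end{equation}
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:uc} for $e$ and $\eps$. Cover $C$ by finitely many open sets $O_j$, each contained in a compact set, with $O_jO_j\inv\subset U$. Let $E_j=O_j\setminus\bigcup_{i<j}O_i$. Define
\[
v_j(\zeta)=\frac1{\lambda^{r(\zeta)}(O_j\inv)}\int_{O_j\inv}e(\beta\inv\zeta)\,d\lambda^{r(\zeta)}(\beta)
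\]
if $r(\zeta)\in s(O_j)$, and $v_j(\zeta)=0$ otherwise. Then $v_j\in\cB$ and $\|v_j\|\le1$. The left side of \eqref{eq:split1} is at most an average of values $D_e(\gamma\beta)$ with $\gamma\beta\in U$. Integrating \eqref{eq:split1} against $|Q|$ gives \eqref{eq:split2}.
\end{proof}

\subsection{Seminorms on tensors}

\begin{definition}\label{def:seminorms}
Let $t=\sum_ka_k\otimes b_k\in\cB\otimes\cB$.
\begin{enumerate}
\item Let $\cN$ be the sub--bimodule spanned by the tensors $a.p\otimes b-a\otimes p.b$, with $p$ a bounded Borel function on $X$. Put $\|t\|_X=\inf_{n\in\cN}\|t+n\|_\pi$.
\item The \emph{kernel} of $t$ is $\hat t(\gamma,\zeta)=\sum_ka_k(\gamma)b_k(\gamma\inv\zeta)$, defined when $r(\gamma)=r(\zeta)$. For a Borel function $F$ of such pairs, put $\|F\|_h=\sup_x\iint|F|\,d\lambda^x\,d\lambda^x$. We write $\|t\|_h=\|\hat t\|_h$.
\item For $\rho>0$, let $\cR(\rho)$ be the set of tensors that admit a representation with $\|\sum_k|a_k|\,\|\le\rho$ and $\|b_k\|\le1$ for all $k$.
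\item For a Borel function $u:X\to\mathbb T$, let $T_u(a\otimes b)=a.u\otimes\bar u.b$. An \emph{averaging operator} is a convex combination of maps $T_u$.
\end{enumerate}
\end{definition}

Outside Section~\ref{sec:etale}, the seminorms $\|\cdot\|_\pi$ and $\|\cdot\|_X$ are formed from $\|\cdot\|$. We have $\|t\|_h\le\|t\|_\pi$ and $\cR(\rho)+\cR(\rho')\subset\cR(\rho+\rho')$, and $\|t\|_\pi<\rho$ implies $t\in\cR(\rho)$. An averaging operator $T$ is a $\cB$--bimodule map with $\Delta T=\Delta$. It is contractive for $\|\cdot\|_\pi$ and preserves each $\cR(\rho)$.

\begin{lemma}\label{lem:average}
Let $t_1,\dots,t_l\in\cB\otimes\cB$ and $\eps>0$.
\begin{enumerate}
\item Some averaging operator $T$ satisfies $\|Tt_i\|_\pi<\|t_i\|_X+\eps$ for all $i$. This also holds for the seminorms formed from $\|\cdot\|_I$.
\item Some averaging operator $T$ satisfies $Tt_i\in\cR(\|t_i\|_h+\eps)$ for all $i$.
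\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bounded Borel functions are linear combinations of unimodular ones. So $\cN$ is spanned by tensors of the form $T_ut-t$. Choose $n_i\in\cN$ with $\|t_i-n_i\|_\pi<\|t_i\|_X+\eps/2$. Only finitely many $u$ occur in $n_1,\dots,n_l$. Let $T$ be the product over these $u$ of the means $N\inv\sum_{k<N}T_u^k$. The $T_u$ form a commutative group of isometries, so $\|Tn_i\|_\pi\to0$ as $N\to\infty$.

(2) Consider one tensor $t$. Approximating its left factors uniformly by simple functions, we find $t'=\sum_j1_{E_j}\otimes g_j$ with disjoint $E_j$ and $\|t-t'\|_\pi<\eps/4$. For $\tau>0$ put $p_j=\bp(|g_j|)+\tau$ and
\[
t''=\sum_j1_{E_j}.p_j\otimes p_j\inv.g_j\in t'+\cN.
\]
Since the $E_j$ are disjoint, $\|\sum_j1_{E_j}.\bp(|g_j|)\|=\|t'\|_h$. Hence $t''\in\cR(\|t\|_h+\eps/2)$ for small $\tau$, and $\|t-t''\|_X<\eps/4$. Now apply (1), with $\eps/4$, to the tensors $t_i-t_i''$.
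\end{proof}

\section{Borel Matchings}\label{sec:matching}

We need an approximate Birkhoff--von Neumann theorem for Borel bipartite graphs. The proof adapts the halving method for finite bipartite graphs (see \cite{Gabow76}). Two facts are used. By the Lusin--Novikov theorem, a Borel set with countable sections is a countable union of graphs of Borel partial maps \cite[Theorem~18.10]{Kechris95}. This makes all finite sums and choices below Borel. Secondly, a locally finite Borel graph has a Borel maximal independent set \cite[Section~4]{KST99}.

\begin{definition}
Let $E$ be a standard Borel space of \emph{edges}, with two finite--to--one Borel maps $\partial_0,\partial_1:E\to X$. A \emph{matching} is a Borel subset of $E$ on which both maps are injective. A \emph{fractional matching} is a Borel function $\omega:E\to[0,1]$ whose sum over each fibre of $\partial_0$ and of $\partial_1$ is at most $1$.
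\end{definition}

\begin{lemma}\label{lem:matching}
Every fractional matching is a uniform limit of convex combinations of indicator functions of matchings.
\end{lemma}

\begin{proof}
By rounding down, it is enough to treat $\omega$ with values in $2^{-n}\mathbb Z$. We use induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$, and let $O$ be the set of edges where $2^n\omega$ is odd. Using a Borel linear order on $E$, group the elements of $O$ in each fibre of $\partial_0$ into pairs, leaving at most one unpaired. Do the same for $\partial_1$. The two pairings define a Borel graph with vertex set $O$. Its components are finite paths, even cycles, rays and lines.

Fix $l\ge1$. Take a maximal Borel set $O_0\subset O$ whose points are at mutual distance greater than $2l$, so that every point of $O$ is within distance $2l$ of $O_0$. For $0\le i<l$ let $O_i$ be the set of points at distance exactly $i$ from $O_0$. These sets are disjoint. Each of them is unbounded in every infinite direction of every component, so the components of $O\setminus O_i$ are finite. The parity of the distance to the least element of such a component gives a Borel map $\chi_i:O\setminus O_i\to\{\pm1\}$ with opposite values on paired edges. Define
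\[
\omega_i^\pm=\omega\pm2^{-n}\chi_i\ \text{ on }O\setminus O_i,\qquad
\omega_i^\pm=\omega-2^{-n}\ \text{ on }O_i,\qquad
\omega_i^\pm=\omega\ \text{ on }E\setminus O.
\]
These functions are nonnegative and take values in $2^{-n+1}\mathbb Z$. The total weight of a pair has not increased. A fibre with an unpaired edge had as its total weight an odd multiple of $2^{-n}$, hence at most $1-2^{-n}$. So each $\omega_i^\pm$ is a fractional matching, and the induction hypothesis applies to it. The average of these $2l$ functions is uniformly within $2^{-n}/l$ of $\omega$.
\end{proof}

\section{From Row Estimates to Projective Estimates}\label{sec:key}

A tensor in $\cR(1)$ can have a large projective norm. The next theorem corrects this by inserting one tensor $\sum_ju_j\otimes v_j$ between the two factors. It does not assume that $\geh$ is amenable.

\begin{theorem}\label{thm:key}
Let $a_1,\dots,a_N\in\cB$ satisfy $\|\sum_k|a_k|\,\|\le1$. Let $\Lambda$ be a finite subset of the unit ball of $\cB$, let $\mu$ be a Borel probability measure on $X$, and let $\eps>0$. Then there are $u_1,\dots,u_J,v_1,\dots,v_J\in\cB$ such that the following hold for every $g\in\Lambda$.
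\begin{enumerate}
\item For all $b_1,\dots,b_N$ in the unit ball of $\cB$,
\[
\Bigl\|\sum_{k,j}(g*a_k*u_j)\otimes(v_j*b_k)\Bigr\|_X\le\|g\|+\eps.
\]
\item $\sum_k\bigl\|g*a_k*\bigl(\sum_ju_j*v_j\bigr)-g*a_k\bigr\|_\mu\le\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=\sum_k|a_k|$. Choose an open set $K=K\inv$, contained in a compact set and containing $r(K)$, outside which $a$ and all $g\in\Lambda$ vanish. (Take a large symmetric open set $K_0$, and let $K=K_0\cap r\inv(K_0)\cap s\inv(K_0)$.) The sets $K\subset K^2\subset\cdots$ are open, and each is contained in a compact set. Throughout the proof $g$ ranges over $\Lambda$.

\medskip
\textbf{Step 1.} \quad Reduce to the choice of one function $Q$.

The space $C_c(\geh)$ is dense in $\cB$ for $\|\cdot\|_\mu$. So Lemma~\ref{lem:unit} gives $e\in C_c(\geh)$ with $\|e\|\le1$ and $\sum_k\|g*a_k*e-g*a_k\|_\mu\le\eps/4$. Apply Lemma~\ref{lem:split} to $e$, $K^9$ and $\eps/(4N)$, obtaining $E_j$ and $v_j$ for $1\le j\le J$. Let $\Theta$ be the set of pairs $\theta=(k,j)$, and put $n=|\Theta|=NJ$.

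Call a family $(\alpha_\theta)_{\theta\in\Theta}$ in $\cB$ \emph{admissible} if $\|\sum_\theta|\alpha_\theta|\,\|\le1$ and $\alpha_\theta=\alpha_\theta.1_{X_\theta}$ for some disjoint Borel sets $X_\theta\subset X$. For such a family, and any $y_\theta$ in the unit ball of $\cB$,
\[
\sum_\theta(g*\alpha_\theta)\otimes y_\theta\equiv\Bigl(g*\sum_\theta\alpha_\theta\Bigr)\otimes\Bigl(\sum_\theta1_{X_\theta}.y_\theta\Bigr)\pmod{\cN}.
\]
So the left side has seminorm $\|\cdot\|_X$ at most $\|g\|$. This bound passes to convex combinations of admissible families.

We shall construct a nonnegative $Q\in\cB$ with $\|Q\|\le1$ that vanishes outside $K^9$, and a convex combination $(\bar\alpha_\theta)$ of admissible families, such that
\begin{align}
\sum_{k,j}\|g*a_k*(1_{E_j}Q)-g*\bar\alpha_{(k,j)}\|&\le\eps,\label{eq:A}\\
\sum_k\|(g*a_k).(1-\bp(Q))\|_\mu&\le\eps/2.\label{eq:B}
\end{align}
Then $u_j=1_{E_j}Q$ works. Indeed, (1) follows from \eqref{eq:A} with $y_{(k,j)}=v_j*b_k$. For (2), replace $g*a_k*\sum_ju_j*v_j$ successively by $((g*a_k).\bp(Q))*e$, by $g*a_k*e$ and by $g*a_k$. By \eqref{eq:split2}, \eqref{eq:B} and the choice of $e$, the total errors are at most $\eps/4$, $\eps/2$ and $\eps/4$.

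\medskip
\textbf{Step 2.} \quad Separate heavy points from light points.

For a Borel set $W\subset X$ write $\lambda_l(x,W)=\lambda^x(K^l\cap s\inv(W))$. Say that $x$ and $y$ are \emph{$i$--close} if some element of $K^i$ has range $x$ and source $y$. This relation is symmetric, and left invariance gives
\begin{equation}\label{eq:close}
\lambda_l(x,W)\le\lambda_{l+i}(y,W)\qquad\text{if $x$ and $y$ are $i$--close.}
\end{equation}
Choose first $\delta>0$ and then $\eta>0$ so that
\[
(\|a\|_\infty+\|g\|_\infty)\delta\le\frac{\eps}{8n}\quad(g\in\Lambda),\qquad\sqrt{n\eta/\delta}\le\frac{\eps}{4n}.
\]
Define the Borel sets
\[
H=\{w:\lambda_8(w,\{w\})\ge\eta\},\qquad L=X\setminus H,\qquad Z=\{z:\lambda_3(z,L)\ge\delta\}.
\]
The points of $H$ are \emph{heavy}, and those of $L$ are \emph{light}. Put
\[
a_k'=a_k.1_Z,\qquad a_k''=1_H.a_k.1_{H\setminus Z}.
\]
Then $a_k-a_k'-a_k''=a_k.1_{L\setminus Z}+1_L.a_k.1_{H\setminus Z}$.

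If $x$ is $2$--close to a point outside $Z$, then $\lambda_1(x,L)<\delta$ by \eqref{eq:close}. For every other $x$, both $a_k.1_{L\setminus Z}$ and $(g.1_L)*(a_k.1_{H\setminus Z})$ vanish on $\geh^x$. Therefore these two functions have seminorms at most $\|a\|_\infty\delta$ and $\|g\|_\infty\delta$, respectively. We conclude that
\begin{equation}\label{eq:remainder}
\|g*(a_k-a_k'-a_k'')\|\le\frac{\eps}{8n}.
\end{equation}
Let $a''=\sum_k|a_k''|$, $\sigma=\bp(a.1_Z)$ and $\rho=\bp(a'')$. Note that $\sigma+\rho\le1$.

\medskip
\textbf{Step 3.} \quad Treat the functions $a_k'$ by random labelling.

Take successively finer finite Borel partitions $\cP_l$ of $X$ which together separate points. Let $\cP_l(w)$ be the cell containing $w$. The Borel sets
\[
L_l=\{w:\lambda_8(w,\cP_l(w))<\eta\}
\]
increase to $L$. Define
\[
Q'(\gamma)=\frac{1_{K^3}(\gamma)\,1_{L_l}(s(\gamma))}{\lambda_3(r(\gamma),L)}\quad\text{if }r(\gamma)\in Z,\qquad Q'(\gamma)=0\quad\text{otherwise}.
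\]
Then $0\le Q'\le1/\delta$, and $\bp(Q')$ increases to $1_Z$ as $l\to\infty$. By dominated convergence we can fix $l$ with
\begin{equation}\label{eq:lightmass}
\sum_k\|(g*a_k').(1-\bp(Q'))\|_\mu\le\eps/4.
\end{equation}
For $\theta=(k,j)$ put $f_\theta'=a_k'*(1_{E_j}Q')$. These functions vanish outside $K^4\cap s\inv(L_l)$, and
\[
|f_\theta'|\le1/\delta,\qquad\sum_\theta\bp(|f_\theta'|)\le\sigma.
\]

Intersect the cells of $\cP_l$ with $L_l$. Each resulting set $W$ satisfies $\lambda_4(x,W)<\eta$ for all $x$. Indeed, if $\lambda_4(x,W)>0$, then $x$ is $4$--close to some $w\in W$, and $\lambda_4(x,W)\le\lambda_8(w,\cP_l(w))<\eta$.

Give these finitely many sets $W$ independent uniform random labels $\theta(W)\in\Theta$. Let $X_\theta'\subset L$ be the union of those labelled $\theta$, and put $\xi_\theta=nf_\theta'.1_{X_\theta'}$. Then $\Ex\xi_\theta=f_\theta'$. For each $x$,
\[
Y(x):=\sum_\theta\bp(|\xi_\theta|)(x)=\sum_Wn\,\bp\bigl(|f'_{\theta(W)}|.1_W\bigr)(x)
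\]
is a sum of independent random variables with values in $[0,n\eta/\delta]$, and $\Ex Y(x)\le\sigma(x)\le1$. So its variance is at most $n\eta/\delta$. Put $\alpha_\theta'=\min\{1,\sigma/Y\}.\xi_\theta$, where the factor is $1$ if $Y=0$. Then
\begin{equation}\label{eq:light}
\sum_\theta\bp(|\alpha_\theta'|)\le\sigma,\qquad
\|\Ex\alpha_\theta'-f_\theta'\|\le\sup_x\Ex\bigl(Y(x)-\sigma(x)\bigr)_+\le\sqrt{n\eta/\delta}\le\frac{\eps}{4n}.
\end{equation}

\medskip
\textbf{Step 4.} \quad Treat the functions $a_k''$ by a random matching.

If $w\in H$ is $i$--close to $x$, then $\lambda_{8+i}(x,\{w\})\ge\eta$ by \eqref{eq:close}. Hence each point is $10$--close to at most $N_0:=1+\eta\inv\sup_x\lambda^x(K^{18})$ heavy points. For $f\in\cB$, define a Borel function on $X\times X$ by
\[
[f](x,z)=\int_{\geh_z}|f|\,d\lambda^x.
\]
With the convention $0/0=0$, put
\[
P(x,z)=\frac{[a''](x,z)}{\rho(x)},\qquad c(z)=\sum_xP(x,z),\qquad R(z,w)=\frac{P(w,z)}{c(z)}.
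\]
If $P(x,z)\ne0$, then $x\in H$ and $z\in H\setminus Z$ are $1$--close. So $P$ has at most $N_0$ nonzero entries in each row and each column. Its row sums are at most $1$. Define
\[
Q''(\gamma)=\frac{R(r(\gamma),s(\gamma))\,1_{K^9}(\gamma)}{\lambda_9(r(\gamma),\{s(\gamma)\})}.
\]
The denominator is at least $\eta$ wherever the numerator is nonzero, so $Q''\in\cB$. We have $[Q'']=R$, and $\bp(Q'')$ is the indicator function of $\{c>0\}\subset H\setminus Z$. On each $\geh^x$ the function $a''$ lives on finitely many source fibres, and $[a''](x,z)=0$ if $c(z)=0$. Therefore
\begin{equation}\label{eq:heavymass}
\|a_k''.(1-\bp(Q''))\|=0.
\end{equation}

For $\theta=(k,j)$ put $f_\theta''=a_k''*(1_{E_j}Q'')$. This function vanishes outside $K^{10}\cap r\inv(H)\cap s\inv(H)$. Let $\omega(x,w,\theta)=[f_\theta''](x,w)/\rho(x)$. By Fubini's theorem and left invariance,
\[
\sum_\theta\omega(x,w,\theta)\le\frac{[a''*Q''](x,w)}{\rho(x)}=\sum_zP(x,z)R(z,w).
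\]
The right side is the symmetric matrix \eqref{eq:reversal}, so its row sums and column sums are at most $1$. Thus $\omega$ is a fractional matching on the edge set $\{\omega>0\}\subset H\times H\times\Theta$, where $\partial_0$ and $\partial_1$ are the first two coordinates.

Put $\tau=\eps/(4nN_0)$. Lemma~\ref{lem:matching} gives a random matching $\mathcal M$, taking finitely many values, which contains each edge with a probability within $\tau$ of its weight $\omega$. This remains true after we delete from $\mathcal M$ all edges of weight less than $\tau$. Define bounded Borel functions by
\[
\alpha_\theta''(\gamma)=\frac{f_\theta''(\gamma)}{\omega(r(\gamma),s(\gamma),\theta)}\quad\text{if }(r(\gamma),s(\gamma),\theta)\in\mathcal M,\qquad\alpha_\theta''(\gamma)=0\quad\text{otherwise}.
\]
Let $X_\theta''$ be the set of $w$ such that $(x,w,\theta)\in\mathcal M$ for some $x$. Since $\partial_1$ is injective on $\mathcal M$, these are disjoint Borel subsets of $H$, and $\alpha_\theta''=\alpha_\theta''.1_{X_\theta''}$. Since $\partial_0$ is injective on $\mathcal M$, we obtain the first of the estimates
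\begin{equation}\label{eq:heavy}
\sum_\theta\bp(|\alpha_\theta''|)\le\rho,\qquad\|\Ex\alpha_\theta''-f_\theta''\|\le N_0\tau=\frac{\eps}{4n}.
\end{equation}
For the second, note that $[\Ex\alpha_\theta''-f_\theta''](x,w)\le\rho(x)\tau$, and that at most $N_0$ points $w$ contribute for each $x$.

\medskip
\textbf{Step 5.} \quad Combine the two parts.

Put $Q=Q'+Q''$. The first summand lives on $r\inv(Z)$ and the second on $r\inv(H\setminus Z)$. Hence $\|Q\|\le1$ and
\[
(a_k'+a_k'')*(1_{E_j}Q)=f'_{(k,j)}+f''_{(k,j)}.
\]
Every realization of $(\alpha_\theta'+\alpha_\theta'')_\theta$ is admissible, because $\sigma+\rho\le1$ and the sets $X_\theta'\cup X_\theta''$ are disjoint. Let $(\bar\alpha_\theta)$ be its expectation. By \eqref{eq:remainder}, \eqref{eq:light} and \eqref{eq:heavy}, the left side of \eqref{eq:A} is at most $\eps/8+\eps/4+\eps/4$. By \eqref{eq:remainder}, \eqref{eq:lightmass} and \eqref{eq:heavymass}, the left side of \eqref{eq:B} is at most $\eps/8+\eps/4$.
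\end{proof}

\section{Johnson's Theorem for Groupoids}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\geh$ be a locally compact groupoid with Hausdorff unit space and a Haar system, and suppose that $\geh$ is Hausdorff or second countable. The following are equivalent:
\begin{enumerate}
\item The groupoid $\geh$ is amenable.
\item The Banach algebra $\cA(\geh)$ is $1$--amenable.
\item The Banach algebra $\cA(\geh)$ is amenable.
\end{enumerate}
\end{theorem}

The implication (2)$\Rightarrow$(3) is Johnson's criterion. This section proves (1)$\Rightarrow$(2), and the next one proves (3)$\Rightarrow$(1).

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)$\Rightarrow$(2)]
Let $S\subset C_c(\geh)$ be a nonempty finite subset of the unit ball, and let $0<\eps<1$. It is enough to find an $(S,7\eps)$--diagonal. Put $\eps_0=\eps^2/(6|S|)$. By amenability there is a nonnegative $m\in C_c(\geh)$ with $\|m\|\le1$ and
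\begin{equation}\label{eq:reiter}
\bp(m)(r(\gamma))\ge1-\eps_0,\quad D_m(\gamma)\le\eps_0\qquad\text{whenever $c(\gamma)\ne0$ for some $c\in S$.}
\end{equation}
This is the only use of amenability. If $\geh$ is not second countable, apply Lemma~\ref{lem:quotient} to $S\cup\{m\}$. Condition \eqref{eq:reiter} descends to $\geh'$, and the isometric homomorphism $\cA(\geh')\to\cA(\geh)$ carries the local diagonal back. So we may assume that $\geh$ is second countable.

\medskip
\textbf{Step 1.} \quad Find a diagonal for the seminorm $\|\cdot\|_h$.

Take $e$ from Lemma~\ref{lem:unit} for $S$ and $\eps_0$. Apply Lemma~\ref{lem:split} to $e$, $\{m\ne0\}$ and $\eps_0$, and put
\[
t=\sum_j(1_{E_j}m)\otimes v_j\in\cR(1),\qquad F(\gamma,\zeta)=m(\gamma)e(\zeta).
\]
Then $\|\hat t-F\|_h\le\eps_0$ and $\|\Delta(t)-\bp(m).e\|\le\eps_0$. For $c\in S$ we have $\|\bp(m).c-c\|\le\eps_0$. Hence $\|\Delta(t)*c-c\|\le3\eps_0$, and
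\begin{equation}\label{eq:product}
\|e*\Delta(t)*c-c\|\le4\eps_0.
\end{equation}
On kernels, the two module actions are given by
\[
(c\cdot F)(\gamma,\zeta)=\int c(\beta)F(\beta\inv\gamma,\beta\inv\zeta)\,d\lambda^{r(\gamma)}(\beta),\qquad
(F\cdot c)(\gamma,\zeta)=\int F(\gamma,\beta)c(\beta\inv\zeta)\,d\lambda^{r(\gamma)}(\beta).
\]
Both are contractive for $\|\cdot\|_h$. For our $F$ we have $(F\cdot c)(\gamma,\zeta)=m(\gamma)(e*c)(\zeta)$ and
\[
(c\cdot F)(\gamma,\zeta)-m(\gamma)(c*e)(\zeta)=\int c(\beta)\bigl(m(\beta\inv\gamma)-m(\gamma)\bigr)e(\beta\inv\zeta)\,d\lambda^{r(\gamma)}(\beta).
\]
By \eqref{eq:reiter}, the last kernel has seminorm at most $\eps_0$. Since $\|c*e-e*c\|\le2\eps_0$, we get $\|c\cdot F-F\cdot c\|_h\le3\eps_0$. Thus $\|c\cdot t-t\cdot c\|_h\le5\eps_0$ for $c\in S$.

\medskip
\textbf{Step 2.} \quad Put the tensor and its commutators into a single row.

By Lemma~\ref{lem:average}~(2), there is an averaging operator $T$ such that $t_1=Tt\in\cR(1)$ satisfies $c\cdot t_1-t_1\cdot c\in\cR(6\eps_0)$ for $c\in S$. Using disjoint finite index sets, we can therefore write
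\[
t_1=(1+\eps)\sum_{k\in I_*}a_k\otimes b_k,\qquad
c\cdot t_1-t_1\cdot c=\eps(1+\eps)\sum_{k\in I_c}a_k\otimes b_k\quad(c\in S),
\]
where $\|b_k\|\le1$ and, summing over all the index sets,
\[
\Bigl\|\sum_k|a_k|\Bigr\|\le\frac{1+6\eps_0|S|/\eps}{1+\eps}=1.
\]

\medskip
\textbf{Step 3.} \quad Apply Theorem~\ref{thm:key}.

Let $\mu$ be a Borel probability measure on $X$ and let $0<\eps'\le\eps$. Apply Theorem~\ref{thm:key} to all the $a_k$, with $\Lambda=\{e\}\cup\{c*e-e*c:c\in S\}$, the measure $\mu$ and the tolerance $\eps'$. Denote the resulting functions by $u_j'$ and $v_j'$. The map
\[
W(a\otimes b)=\sum_j(a*u_j')\otimes(v_j'*b)
\]
is a $\cB$--bimodule map. Put $d_0=e\cdot Wt_1$. For $c\in S$,
\[
c\cdot d_0-d_0\cdot c=(c*e-e*c)\cdot Wt_1+e\cdot W(c\cdot t_1-t_1\cdot c).
\]
We use Theorem~\ref{thm:key}~(1), replacing $b_k$ by $0$ outside the relevant index set. It gives
\[
\|d_0\|_X\le(1+\eps)^2<1+3\eps,\qquad
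\|c\cdot d_0-d_0\cdot c\|_X\le(1+\eps)(2\eps_0+\eps)+\eps(1+\eps)^2<7\eps.
\]
Since $\Delta(t_1)=\Delta(t)$, Theorem~\ref{thm:key}~(2) gives $\|\Delta(d_0)-e*\Delta(t)\|_\mu\le2\eps'$. By Lemma~\ref{lem:average}~(1), a further averaging operator turns $d_0$ into a tensor $d=d_{\mu,\eps'}$ with
\[
\|d\|_\pi\le1+3\eps,\qquad\|c\cdot d-d\cdot c\|_\pi\le7\eps\quad(c\in S),\qquad\|\Delta(d)-e*\Delta(t)\|_\mu\le2\eps'.
\]

\medskip
\textbf{Step 4.} \quad Pass to the double dual.

By Lemma~\ref{lem:dual}, for finitely many $\nu\in\cA^*$ there is one probability measure $\mu$ such that each $\tilde\nu$ is bounded for $\|\cdot\|_\mu$. So we can form a net of tensors $d_{\mu,\eps'}$ along which $\iota\Delta(d_{\mu,\eps'})$ tends weak* to $\iota(e*\Delta(t))$. Let $M$ be a weak* cluster point of $\kappa(d_{\mu,\eps'})$. Lemma~\ref{lem:transfer} shows that $\|M\|\le1+3\eps$, that $\|c\cdot M-M\cdot c\|\le7\eps$ for $c\in S$, and that $\Delta^{**}(M)=\iota(e*\Delta(t))$. By \eqref{eq:product}, $M$ is an $(S,7\eps)$--diagonal.
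\end{proof}

\section{Proof of the reverse implication}\label{sec:reverse}

As in \cite{Johnson72a} and \cite{Awazu25}, the converse rests on the augmentation map $\bp$.

\subsection{Preliminaries}

In the non--Hausdorff case we use the following consequence of Renault's theorem that topological amenability is a Borel property \cite[Theorem~2.14]{Renault15}. A second countable $\geh$ is amenable as soon as there are nonnegative Borel functions $m_l$ ($l\in\mathbb N$) with $\bp(m_l)\le1$ such that $\bp(m_l)\to1$ and $D_{m_l}\to0$ pointwise.

\begin{lemma}\label{lem:criterion}
Suppose that for every compact $C\subset\geh$ and $\eps>0$ there is a function $n$ with $|\bp(n)|\ge1/2$ on $r(C)\cup s(C)$ and $D_n\le\eps$ on $C$. Here $n\in C_c(\geh)$ if $\geh$ is Hausdorff, and $n\in\cB$ otherwise. Then $\geh$ is amenable.
\end{lemma}

\begin{proof}
Put $m=\max\{1/2,\bp(|n|)\}\inv.|n|$. Then $\|m\|\le1$, and $\bp(m)=1$ on $r(C)\cup s(C)$. We have $D_{|n|}\le D_n$, and normalization is $4$--Lipschitz on vectors of norm at least $1/2$. So $D_m\le4\eps$ on $C$. If $\geh$ is Hausdorff, then $m\in C_c(\geh)$ and we are done. Otherwise, exhaust $\geh$ by an increasing sequence of compact sets and apply Renault's theorem.
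\end{proof}

\subsection{Proof of \texorpdfstring{$(3)\Rightarrow(1)$}{(3) implies (1)}}

Let $(d_i)$ be an approximate diagonal for $\cA$ with $\|d_i\|\le R$. By density we may take it in $C_c(\geh)\otimes C_c(\geh)$. Fix a compact set $C\subset\geh$.

\begin{enumerate}
\item \textit{The functions.} The formula $\Psi(a\otimes b)=a.\bp(b)$ defines a contraction $\cA\projten\cA\to\cA$. Put $m_i=\Psi(d_i)\in C_c(\geh)$. We have $\Psi(c\cdot d_i)=c*m_i$. By \eqref{eq:basic}, $\Psi(d_i\cdot c)=0$ if $\bp(c)=0$. Therefore
\begin{equation}\label{eq:kill}
\|c*m_i\|\to0\qquad\text{for all }c\in C_c(\geh)\text{ with }\bp(c)=0.
\end{equation}
Choose $e\in C_c(\geh)$ with $\bp(e)=1$ on an open set $\Omega\supset r(C)\cup s(C)$, and let $n_i=e*m_i$.

\item \textit{Their mass.} By \eqref{eq:basic}, $\bp(m_i)=\bp(\Delta(d_i))$, and so $\bp(n_i)=\bp(e*\Delta(d_i))$. Since $e*\Delta(d_i)\to e$, we obtain $\bp(n_i)\to1$ uniformly on $\Omega$.

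\item \textit{Their invariance.} Let $\eps>0$, and take $U$ from Lemma~\ref{lem:uc} for $e$ and $\eps$. Then $D_{n_i}\le\|m_i\|D_e\le R\eps$ on $U$ for all $i$.

Fix $\gamma_0\in C$. Choose Hausdorff open neighbourhoods $O$ of $\gamma_0$ and $O'$ of $r(\gamma_0)$, both inside $s\inv(\Omega)$, with $O\inv O\subset U$ and $O'\subset U$. Take nonnegative $h\in C_c(O)$ and $h'\in C_c(O')$ with $\bp(h)=\bp(h')=1$ near $r(\gamma_0)$. Put $k=\bp(h').h$ and $k'=\bp(h).h'$. Then $\bp((k-k')*e)=\bp(k-k')=0$.

For all $\gamma$ in a neighbourhood of $\gamma_0$ inside $O$, both $k$ and $k'$ are probability densities on $\geh^{r(\gamma)}$. For such $\gamma$,
\begin{align*}
\int|n_i(\gamma\inv\zeta)-(k*n_i)(\zeta)|\,d\lambda^{r(\gamma)}(\zeta)&\le\int k(\beta)D_{n_i}(\gamma\inv\beta)\,d\lambda^{r(\gamma)}(\beta)\le R\eps,\\
\int|(k'*n_i)(\zeta)-n_i(\zeta)|\,d\lambda^{r(\gamma)}(\zeta)&\le\int k'(\beta)D_{n_i}(\beta)\,d\lambda^{r(\gamma)}(\beta)\le R\eps.
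\end{align*}
Hence $D_{n_i}(\gamma)\le2R\eps+\|(k-k')*e*m_i\|$, and the last term tends to $0$ by \eqref{eq:kill}. Finitely many such neighbourhoods cover $C$, and $\eps$ was arbitrary. So $D_{n_i}\to0$ uniformly on $C$.
\end{enumerate}
Lemma~\ref{lem:criterion} shows that $\geh$ is amenable. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{\texorpdfstring{\'Etale Groupoids and $L^p$--Operator Algebras}{Etale Groupoids and Lp-Operator Algebras}}\label{sec:etale}

In this section $\geh$ is \'etale and the $\lambda^x$ are counting measures. A \emph{bisection} is a set on which $r$ and $s$ are injective. For $1\le p\le\infty$, let $\|f\|_{(p)}$ be the supremum over $x\in X$ of the norms of the matrices $(f(\gamma\zeta\inv))_{\gamma,\zeta\in\geh_x}$ acting on $\ell^p(\geh_x)$. The completion $F^p_{\mathrm{red}}(\geh)$ is the reduced $L^p$--operator algebra; see \cite{GL17,BKM23}. It equals $\cA(\geh)$ for $p=\infty$ and $C^*_r(\geh)$ for $p=2$. The Schur test gives $\|f\|_{(p)}\le\|f\|_I$.

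\begin{theorem}\label{thm:etale}
Let $B$ be the completion of $C_c(\geh)$ for a submultiplicative norm with $\|\cdot\|_{(p)}\le\|\cdot\|_B\le\|\cdot\|_I$ for some $p\in[1,\infty]$. The following are equivalent:
\begin{enumerate}
\item The groupoid $\geh$ is amenable.
\item The Banach algebra $B$ is $1$--amenable.
\item The Banach algebra $B$ is amenable.
\end{enumerate}
In particular this holds for $B=L^I(\geh)$ and for $B=F^p_{\mathrm{red}}(\geh)$.
\end{theorem}

For the reduced $C^*$--algebra of a Hausdorff \'etale groupoid, the equivalence is known through nuclearity \cite{ADR00,Connes78,Haagerup83}. Our proof of (3)$\Rightarrow$(1) is in the spirit of Bunce's argument for reduced group $C^*$--algebras \cite{Bunce76}.

\begin{proof}[Proof of (1)$\Rightarrow$(2)]
It suffices to treat $B=L^I(\geh)$. In this proof, $\|\cdot\|_\pi$ and $\|\cdot\|_X$ are formed from $\|\cdot\|_I$. Let $S$ be a nonempty finite set of functions $c\in C_c(\geh)$ such that $\|c\|_\infty\le1$ and $V_c=\{c\ne0\}$ is a bisection. Such functions span $C_c(\geh)$. Let $0<\eps<1$, and choose $m$ as in \eqref{eq:reiter} with $\eps_0=\eps^2/|S|$. By Lemma~\ref{lem:quotient}, we may again assume that $\geh$ is second countable.

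\medskip
\textbf{Step 1.} \quad Make $m$ almost invariant in the $I$--norm.

For $c\in S$ put $f_c=c*m-\bp(c).m$, so that $\|f_c\|\le\eps_0$. With $0/0=0$, define elements of $\cB$ by
\[
P=m+\eps\inv\sum_{c\in S}|f_c|,\qquad Q(\gamma)=\frac{P(\gamma\inv)}{\bp(\check P)(r(\gamma))},\qquad m'=m*Q.
\]
We have $\|P\|\le1+\eps$ and $\|Q\|\le1$, and $P*Q$ is invariant under inversion. Hence $\|P*Q\|_I\le1+\eps$. Put $f_c'=c*m'-\bp(c).m'=f_c*Q$. Since $0\le m'\le P*Q$ and $|f_c'|\le\eps P*Q$, we get
\[
\|m'\|_I\le1+\eps,\qquad\|f_c'\|_I<2\eps.
\]
Also $\bp(m')=\bp(m)$, because $\bp(Q)(s(\gamma))=1$ wherever $P(\gamma)>0$.

\medskip
\textbf{Step 2.} \quad Turn functions into tensors.

Every $f\in\cB$ vanishes outside a finite union of disjoint Borel bisections $V_i$, each contained in a compact set. So every tensor is congruent modulo $\cN$ to one of the form $\sum_i1_{V_i}\otimes b_i$ with $b_i=1_{s(V_i)}.b_i$. If its kernel is zero, then all $b_i$ are zero. Thus the kernel of a tensor determines it modulo $\cN$.

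For $f$ and $V_i$ as above, the tensor $t_f=\sum_i(1_{V_i}f)\otimes1_{V_i\inv}$ has kernel $f(\gamma)1_X(\zeta)$. Its class modulo $\cN$ is therefore independent of the $V_i$ and linear in $f$. If $f$ vanishes outside $l$ Borel bisections, then $\|t_f\|_X\le l\|f\|_\infty$. We claim that
\begin{equation}\label{eq:birkhoff}
\|t_f\|_X\le\|f\|_I.
\end{equation}
Suppose that $\|f\|_I=1$. Then $|f|$ is a fractional matching on $\{f\ne0\}$ for the maps $r$ and $s$. Let $\tau>0$. By Lemma~\ref{lem:matching}, $f$ is uniformly within $\tau$ of a convex combination of functions $1_{\mathcal M}f/|f|$, where $\mathcal M\subset\{f\ne0\}$ is a Borel bisection. So $\|t_f\|_X\le1+l\tau$, with $l$ independent of $\tau$. This proves \eqref{eq:birkhoff}.

\medskip
\textbf{Step 3.} \quad Show that $t_{m'}$ gives a diagonal.

For $c\in S$, both $c\cdot t_{m'}-t_{m'}\cdot c$ and $t_{f_c'}\cdot1_{V_c}$ have the kernel $c(\zeta)(m'(\zeta\inv\gamma)-m'(\gamma))$. By \eqref{eq:birkhoff},
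\[
\|t_{m'}\|_X\le1+\eps,\qquad\|c\cdot t_{m'}-t_{m'}\cdot c\|_X<2\eps.
\]
Moreover $\Delta(t_{m'})*c=\bp(m).c$, which is within $\eps$ of $c$ in the $I$--norm. By Lemma~\ref{lem:average}~(1) and Lemma~\ref{lem:transfer}, $\kappa(Tt_{m'})$ is an $(S,2\eps)$--diagonal for a suitable averaging operator $T$.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(1)]
For $a,b\in C_c(\geh)$, let $\Psi(a\otimes b)=a\check b$ be the pointwise product. The restriction $a|_{\geh^x}$ is a row of the matrix of $a$ on $\ell^p(\geh_x)$, and $b|_{\geh_x}$ is a column of the matrix of $b$. H\"older's inequality therefore gives $\|\Psi(a\otimes b)\|\le\|a\|_B\|b\|_B$. So $\Psi$ is contractive for the norm of $B\projten B$.

Take an approximate diagonal $(d_i)$ for $B$ in $C_c(\geh)\otimes C_c(\geh)$, and put $n_i=\Psi(d_i)$. These functions lie in $C_c(\geh)$ if $\geh$ is Hausdorff, and in $\cB$ otherwise. We have $\bp(n_i)=\Delta(d_i)|_X$. For $f\in C_c(X)$, the products $\Delta(d_i)*f$ converge to $f$ in $B$, hence uniformly. So $\bp(n_i)\to1$ uniformly on compact sets.

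Let $c\in C_c(V)$ for an open bisection $V$, and suppose that $c(\beta)=1$. For $\gamma\in\geh^{r(\beta)}$,
\[
\Psi(c\cdot d_i\cdot\check c)(\gamma)=n_i(\beta\inv\gamma),\qquad\Psi(d_i\cdot(c*\check c))(\gamma)=n_i(\gamma).
\]
Hence $D_{n_i}(\beta)\le\|c\cdot d_i-d_i\cdot c\|\,\|\check c\|_B\to0$. Every compact set is covered by finitely many sets $\{c=1\}$, so Lemma~\ref{lem:criterion} applies.
\end{proof}

\noindent\textit{Remark.} For groupoids that are not \'etale, $\cA(\geh)$ cannot be replaced by $L^I(\geh)$ in Theorem~\ref{thm:main}. For a group $G$ with modular function $\delta_G$, the algebra $L^I(G)$ is isomorphic to the weighted algebra $L^1(G,w)$ with $w=\max\{1,\delta_G\inv\}$. By Gr{\o}nb{\ae}k's theorem \cite{Gronbaek90}, $L^1(G,w)$ is amenable exactly when $G$ is amenable and $w(g)w(g\inv)$ is bounded. The second condition fails for the amenable $ax+b$ group.

\section{Application to Group Actions, Exact Groups and Property A}\label{sec:applications}

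Transformation groupoids are Hausdorff, so Theorem~\ref{thm:main} applies to them without any countability assumption.

\begin{corollary}\label{cor:action}
Let a locally compact group $G$ act continuously on a nonempty locally compact Hausdorff space $X$. The following are equivalent:
\begin{enumerate}
\item The action is amenable.
\item The Banach algebra $C_0(X,L^1(G))$ is amenable.
\item The Banach algebra $C_0(X,L^1(G))$ has an approximate diagonal bounded by $1$.
\end{enumerate}
\end{corollary}

Together with Theorem~\ref{thm:Awazu}, this shows that right--$C(X)$--$\ell^1$--amenability of $C(X,\ell^1(\Gamma))$ is the same as ordinary amenability. It also sharpens the characterization of exactness in \cite[Section~8]{Awazu25}.

\begin{corollary}
\begin{enumerate}
\item A discrete group $\Gamma$ is exact if and only if the Banach algebra $\cA(\Gamma\act\beta\Gamma)$ is amenable.
\item Let $1\le p<\infty$. A discrete metric space $Y$ of bounded geometry has property A if and only if its $\ell^p$ uniform Roe algebra $B^p_u(Y)$ is amenable.
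\end{enumerate}
\end{corollary}

\begin{proof}
By \cite{Ozawa00}, exactness is equivalent to amenability of $\Gamma\act\beta\Gamma$. So (1) follows from Corollary~\ref{cor:action}. The coarse groupoid $\geh(Y)$ is Hausdorff and \'etale, and it is amenable exactly when $Y$ has property A \cite{STY02}. Moreover $B^p_u(Y)$ is isometrically isomorphic to $F^p_{\mathrm{red}}(\geh(Y))$ \cite[Section~5]{ChungDu26}. So (2) follows from Theorem~\ref{thm:etale}.
\end{proof}

For comparison, Chung \cite{Chung26} proved that property A implies $p$--nuclearity of $B^p_u(Y)$, and that $B^1_u(Y)$ is $1$--nuclear for every $Y$. Amenability, in contrast, detects property A at $p=1$ as well.

We also note that, for $\sigma$--compact $\geh$, Kranz \cite{Kranz26} has shown that topological and measurewise amenability agree. In that case measurewise amenability can be added to the list in Theorem~\ref{thm:main}.

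\section{Further Directions}

Our argument does not cover groupoids that are neither Hausdorff nor second countable, because Lemma~\ref{lem:quotient} is not available for them. We have also not treated actions on noncommutative $C^*$--algebras, for which we refer to \cite{Fu26}.

The proof of Theorem~\ref{thm:etale} passes through $L^I(\geh)$, and the remark after it shows that this route is closed for general groupoids. Is the reduced $L^p$--operator algebra of every amenable locally compact groupoid amenable when $1<p<\infty$ and $p\ne2$?

\end{document}
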